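\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Skorokhod embeddings for martingale transforms: Burkholder's
inequality with a given terminal law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a stochastic integral with integrand bounded by one
can be, when all that is known of the integrator is that it is a martingale
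with terminal law $\mu$. Here $\mu$ is any centred law of finite variance,
with no symmetry or regularity. Three explicit laws are extremal, each for a
whole class of functions at once. They give exact one-sided bounds, the exact
supremum of every absolute moment, a necessary and sufficient condition for
differential subordination, and the model-free upper price of the
at-the-money passport option. The extremal martingales are new Skorokhod
embeddings. In regular cases the first of them is given by the local time of
a variably skewed Brownian motion whose skewness is determined by $\mu$.
\end{abstract}

\section{Introduction}

A solution of the embedding problem of \citet{Skorokhod:65} is a stopping
time $T$ at which a Brownian motion $B$ has a prescribed centred law $\mu$.
The best known solutions have an extremal property. Each starts from a
martingale inequality, in which only a norm of the terminal value is known,
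and gives the exact bound when the whole terminal law is known. The embedding
of \citet{AzemaYor:79} does this for Doob's maximal inequality, by attaining
the bound of \citet{BlackwellDubins:63}. The embeddings of
\citet{Vallois:83,Vallois:92} do it for the local time, and that of
\citet{Root:69} does it for the quadratic variation \citep{Rost:76}. A
general theory of such optimal stopping times is given by \citet{BCH:17}.

This paper treats the inequality of \citet{Burkholder:84}. If $M$ is a
martingale and $N=\int H\,dM$, with $H$ predictable and $|H|\le1$, then
\[
\|N_\infty\|_p\le \max\Big\{p-1,\frac1{p-1}\Big\}\,\|M_\infty\|_p,
\qquad 1<p<\infty,
\]
and the constant is best possible. The corresponding embedding question is:
\begin{quote}
If $M_\infty$ has law $\mu$, how large can $N_\infty$ be, and which
martingales and integrands are extremal?
\end{quote}
In contrast with the problems above, an integrand has to be chosen as well as
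a stopping time. We answer the question for every centred $\mu$ of finite
variance. There are explicit laws $\nu_1,\nu_2,\nu_3$, depending only on
$\mu$, such that
\begin{align}
\sup\E\,\Phi(N_\infty)&=\int\Phi\,d\nu_1 &&\text{if $\Phi$ and $\Phi'$ are
convex on $\R$,}\label{eqn:main1}\\
\sup\E|N_\infty|^p&=\int x^p\,\nu_2(dx)&&\text{if $p\ge2$,}
\label{eqn:main2}\\
\sup\E|N_\infty|^p&=\int x^p\,\nu_3(dx)&&\text{if $0<p\le2$.}
\label{eqn:main3}
\end{align}
The suprema are over all such $H$ and all $L^2$-bounded martingales with
$M_0=0$ and $M_\infty\sim\mu$, continuous or not. The laws $\nu_1$ and
$\nu_2$ come from a Legendre transform of a truncated variance of $\mu$, and
$\nu_3$ comes from a concave majorant of the variances of its two tails.

The embedding behind \eqref{eqn:main1} is related to those of
\citet{CoxHobson:05}, who joined the Az\'ema-Yor and Vallois embeddings by
means of the variably skewed Brownian motion
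\begin{equation}\label{eqn:X}
X_t=B_t-G(L_t)
\end{equation}
of \citet{Barlowetal:00}. Here $L$ is the symmetric local time of $X$ at
zero. Cox and Hobson stop $B$ when it leaves an interval which shrinks as $L$
grows, and for them $G$ is a free parameter. In regular cases our extremal
pair is
\[
T=\inf\{t\ge0:|X_t|\ge a(L_t)\},\qquad
N=L-|X|=-\int\sgn(X)\,dB .
\]
The interval now expands, as in the other construction of Vallois (see also
\citet{CoxHobsonObloj:08}), and the problem selects $G$: it must be both the
midpoint of the interval and the barycentre of the mass not yet embedded. For
general $\mu$ the interval has to jump. The main difficulty is to carry out
these jumps without loss. The embedding behind \eqref{eqn:main3} is related
in a similar way to that of Az\'ema and Yor.

Many sharp inequalities for transforms are known when a single norm of
$M_\infty$ is given; see \citet{Burkholder:84}, \citet{Wang:95} and the book
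of \citet{Osekowski:12}. Estimates in terms of the whole distribution are
known up to constants \citep{JSWZ:23}, and \citet{Baernstein:78} proved a
sharp rearrangement inequality for conjugate functions. The closest published
result that we know of is due to \citet{SVZ:23}. They solve the extremal
problem for $\pm1$ transforms, with a general function $\Phi$, when
$M_\infty$ takes two values, by reducing it to Bellman functions on BMO. We
allow any $\mu$ and do not use that theory.

In Section~\ref{sec:construction} we define the three laws and prove two
lemmas which handle the jumps. Section~\ref{sec:verification} contains the
main results: Theorem~\ref{thm:bounds} gives the bounds, for all
differentially subordinate martingales, and Theorem~\ref{thm:sharp} shows
that they are attained. In Section~\ref{sec:examples} we deduce
\eqref{eqn:main1}--\eqref{eqn:main3}, give applications, and return to
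variably skewed Brownian motion.

\section{The Construction}\label{sec:construction}

Throughout, $\mu$ is centred with variance $\sigma^2\in(0,\infty)$, and $\xi$
is a random variable with law $\mu$. We write $x_+^2$ for $(x^+)^2$.

For an interval $I=[\beta,\alpha]=[x-a,x+a]$, of length $|I|=2a$, let
\[
j(I)=\E\big[((\xi-\alpha)(\xi-\beta))^+\big]
=\E\big[((\xi-x)^2-a^2)^+\big],
\]
and for $a\ge0$ define
\[
J(a)=\min\{j(I):0\in I,\ |I|=2a\},\qquad K(a)=\sigma^2-J(a).
\]
The function $J$ is continuous and tends to $0$ at infinity. Since
$j(I)\ge\sigma^2+x^2-a^2$, and since we may take $x=0$, we have
\begin{equation}\label{eqn:Kbound}
0\le K(a)\le\min(a^2,\sigma^2).
\end{equation}
Hence the maxima
\[
c_1=\max_{a\ge0}\Big(a-\sqrt{a^2-K(a)}\Big),\qquad
c_2=\max_{a>0}\frac{K(a)}{2a}
\]
are attained and positive. Put $\gamma_1=c_1$ and $\gamma_2=0$. For $i=1,2$
and $s>0$ let
\begin{equation}\label{eqn:Psi}
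\Psi_i(s)=\min_{a\ge\gamma_i}\{J(a)+2as\},
\end{equation}
let $a_i(s)$ be a minimiser, and set $\Psi_i(0)=0$. Finally, let
\[
y_i(s)=-\gamma_i+\int_s^{c_i}\frac{a_i(u)}{u}\,du,\qquad 0<s\le c_i .
\]

\begin{prop}\label{prop:laws}
Let $i=1$ or $2$.
\begin{enumerate}
\item[(i)] $\Psi_i(s)=2\int_0^sa_i(u)\,du$, and
$\Psi_i(c_i)=\sigma^2+\gamma_i^2$.
\item[(ii)] $a_2(s)\ge2c_2$ for $s<c_2$.
\item[(iii)] There is a unique law $\nu_i$ on $[-\gamma_i,\infty)$ such that
\begin{equation}\label{eqn:nu}
\int(x-y_i(s))^+\,\nu_i(dx)=s,\qquad 0<s\le c_i .
\end{equation}
It satisfies $\nu_i((y_i(s),\infty))=s/a_i(s)$ for almost every $s$, and
\begin{equation}\label{eqn:nuQ}
\int(x-y_i(s))_+^2\,\nu_i(dx)=\Psi_i(s).
\end{equation}
Both laws have second moment $\sigma^2$, and $\nu_1$ is centred.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\Psi_i$ is concave, $2a_i(s)$ is a supergradient at $s$, and
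$\Psi_i(0+)=0$. This gives the first formula, and shows that $a_i$ is
non-increasing. For $a\ge c_1$ we have $(a-c_1)^2\le a^2-K(a)$, with equality
for some such $a$. This says that $\Psi_1(c_1)=\sigma^2+c_1^2$. In the same
way $J(a)+2ac_2\ge\sigma^2$, with equality at some $a^*>0$, and $a^*\ge2c_2$
by \eqref{eqn:Kbound}. For $s<c_2$ the value of $J(a)+2as$ is smaller at
$a^*$ than at any $a<a^*$, which gives (ii).

So $y_i$ maps $(0,c_i]$ onto $[-\gamma_i,\infty)$. Its inverse is convex,
decreases to zero, and has slope $-s/a_i(s)\ge-1$ at $y_i(s)$. It is
therefore the call function of a unique law on $[-\gamma_i,\infty)$.
Integrating \eqref{eqn:nu} in $y$ gives \eqref{eqn:nuQ}. The moments follow
on taking $s=c_i$.
\end{proof}

For the third law, let $q$ be the quantile function of $\mu$. The lower and
upper tails of $\mu$ have barycentres
\[
b_-(s)=\frac1s\int_0^sq,\qquad b_+(t)=\frac1t\int_{1-t}^1q,
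\]
and carry the variances
\[
V_-(s)=\int_0^s(q-b_-(s))^2,\qquad V_+(t)=\int_{1-t}^1(q-b_+(t))^2 .
\]
The functions $V_\pm$ are continuous on $[0,1]$, with $V_\pm(0)=0$ and
$V_\pm(1)=\sigma^2$. Also $V_-(s)+V_+(t)\le\sigma^2$ if $s+t\le1$, with
equality only at $(0,1)$ and $(1,0)$. Let $\Gamma$ be the least concave
majorant on $[0,1]$ of
\[
p\mapsto\max_{s+t=p}\{V_-(s)+V_+(t)\},
\]
and let $\nu_3$ be the law of $\sqrt{\Gamma'(U)}$, where $U$ is uniform on
$(0,1)$. Then $\nu_3$ has second moment $\sigma^2$, and
\begin{equation}\label{eqn:nu3}
\int(x^2-r^2)^+\,\nu_3(dx)=\max_{s+t\le1}\{V_-(s)+V_+(t)-r^2(s+t)\},
\qquad r\ge0 .
\end{equation}

\begin{lemma}\label{lem:foc}
If $V_+(t)-r^2t$ has a local maximum at $t\in(0,1)$, where $r\ge0$, then $q$
is continuous at $1-t$ and $q(1-t)=b_+(t)-r$. Similarly $q(s)=b_-(s)+r$ at an
interior local maximum of $V_-(s)-r^2s$.
\end{lemma}

\begin{proof}
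The one-sided derivatives are $V_+'(t\pm)=(b_+(t)-q((1-t)\mp))^2$, so that
$V_+'(t-)\le V_+'(t+)$. At a local maximum both must equal $r^2$.
\end{proof}

We turn to the processes from which the embeddings will be built.

\begin{definition}
A \emph{Brownian transform} is a pair
\[
M_t=M_0+B_{t\wedge T},\qquad N_t=N_0+\int_0^{t\wedge T}H\,dB,
\]
where $B$ is a Brownian motion in some filtration, $T$ is a stopping time
with $\E T<\infty$, and $H$ is predictable with values $\pm1$. Unless stated
otherwise $M_0=N_0=0$. The law of $(M_\infty,N_\infty)$ is said to be
\emph{reachable} from $(M_0,N_0)$.
\end{definition}

We allow randomisation, so reachable laws can be mixed and concatenated. Fix
$y\in\R$ and use the coordinates
\begin{equation}\label{eqn:uv}
u=M+(N-y),\qquad v=M-(N-y).
\end{equation}
Only $u$ moves when $H=1$, and only $v$ moves when $H=-1$. Thus $u$, $v$ and
$uv$ are martingales. By running to an exit time we can \emph{split} either
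coordinate between any two values which enclose it, keeping the other fixed.
These are the bi-martingales of \citet{AumannHart:86}.

In the first lemma the interval $[v,u]$ has to jump from $[\beta_1,\alpha_1]$
to $[\beta_2,\alpha_2]$, and every path which fails to make the jump has to
stop on the line $N=y$.

\begin{lemma}\label{lem:jump}
Let $\beta_2\le\beta_1<\alpha_1\le\alpha_2$. Let $\lambda$ be a finitely
supported measure on $[\beta_2,\alpha_2]$, placed on the diagonal $u=v$.
Suppose that $\pi=\lambda+P\delta_{(\alpha_2,\beta_2)}$ is a probability
measure under which $u,v,uv$ have means $\alpha_1,\beta_1,\alpha_1\beta_1$,
and that
\begin{equation}\label{eqn:D1}
D(\alpha,\beta)=\int((x-\alpha)(x-\beta))^+\,\lambda(dx)
-P(\alpha_2-\alpha)(\beta-\beta_2)
\end{equation}
is non-negative on $[\alpha_1,\alpha_2]\times[\beta_2,\beta_1]$. Then $\pi$
is reachable from $(u,v)=(\alpha_1,\beta_1)$.
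\end{lemma}

\begin{proof}
If $\alpha_1=\alpha_2$ then $\lambda$ is carried by $\alpha_2$, and one split
of $v$ suffices. The case $\beta_1=\beta_2$ is the same, so we exclude both.
The mean of $(\alpha-u)(v-\beta)$ is known, and this gives a second formula,
\begin{equation}\label{eqn:D2}
D(\alpha,\beta)=\int(\alpha-x)^+(x-\beta)^+\,\lambda(dx)
-(\alpha-\alpha_1)(\beta_1-\beta).
\end{equation}
By \eqref{eqn:D1} and \eqref{eqn:D2}, $D\ge0$ holds automatically on the
boundary of the rectangle. In each variable $D$ is affine between atoms of
$\lambda$. So the hypothesis need only be imposed at the \emph{nodes}, by
which we mean the interior points of the rectangle whose coordinates are both
atoms.

We use induction on the number of atoms of $\lambda$, counting twice those in
$(\alpha_1,\alpha_2)$. The measures on the support of $\pi$ which satisfy the
hypotheses form a polytope. By mixing, we may assume that $\pi$ is one of its
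extreme points.

Suppose first that $D(\alpha,\beta)=0$ at a node. This is a minimum of $D$.
The one-sided partial derivatives of \eqref{eqn:D2} then show that we can add
parts of the atoms at $\alpha$ and $\beta$ to $\lambda|_{(\beta,\alpha)}$ so
that the resulting measure $\lambda'$ satisfies
\[
\int(x-\beta)\,\lambda'(dx)=\beta_1-\beta,\qquad
\int(\alpha-x)\,\lambda'(dx)=\alpha-\alpha_1 .
\]
Let $P'=(\alpha_1-\beta_1)/(\alpha-\beta)$. These two equations and
$D(\alpha,\beta)=0$ say that $\pi'=\lambda'+P'\delta_{(\alpha,\beta)}$ is a
probability measure with the same three means as $\pi$. It follows that
$\pi''=(\pi-\lambda')/P'$ is a probability measure with means
$\alpha,\beta,\alpha\beta$. On their own rectangles, the function associated
with $\pi'$ is $D$, by \eqref{eqn:D2}, and that associated with $\pi''$ is
$D/P'$, by \eqref{eqn:D1}. Neither problem counts the atom at $\alpha$ twice.
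By induction $\pi'$ is reachable from $(\alpha_1,\beta_1)$ and $\pi''$ from
$(\alpha,\beta)$. Concatenation gives $\pi$.

Suppose now that $D>0$ at every node. It is enough to reach some law
$\tilde\pi$ carried by the support of $\pi$. Indeed
$\pi\pm\eps(\tilde\pi-\pi)$ then lies in the polytope for small $\eps$, so
that $\tilde\pi=\pi$. Note that $P>0$, since $u-v$ has positive mean. By
\eqref{eqn:D2} near $(\alpha_1,\beta_1)$, there is an atom
$z\in[\beta_1,\alpha_1]$. By \eqref{eqn:D1} near $(\alpha_2,\beta_2)$, there
is an atom at $\alpha_2$ or at $\beta_2$, and by symmetry we take it at
$\alpha_2$. Since $\int(\alpha_2-x)(x-\beta_1)\,\lambda(dx)=0$ and
$\int(\alpha_2-x)\,\lambda(dx)>0$, there is an atom $z'\le\beta_1$.

Split $u$ between $z$ and $\alpha_2$. From $(z,\beta_1)$ split $v$ between
$z'$ and $z$. From $(z,z')$ split $u$ between $z'$ and $\alpha_2$. Whenever
$u=\alpha_2$, split $v$ between $\beta_2$ and $\alpha_2$. Every path ends at
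$(z,z)$, $(z',z')$, $(\alpha_2,\alpha_2)$ or $(\alpha_2,\beta_2)$, as
required.
\end{proof}

The second lemma moves mass along the line $N=0$, and paths which stop on the
way must have $|N|=r$. For $w\in\R$ and $z\ge0$ let
\[
h(w,z)=(w^2-z^2)\indic{w+z>0}.
\]
This function is continuous, and $h(w,z)\le w^2-z^2$, with equality if
$w+z\ge0$.

\begin{lemma}\label{lem:strip}
Let $r>0$ and $b\in\R$. Let $\pi$ be a probability measure on the
$(x,z)$-plane with atoms $(x_1,r),\dots,(x_n,r)$, where $x_1<\dots<x_n$, and
with no other mass except possibly a left atom $(b_-,0)$ and a right atom
$(b_+,0)$. When these are present, assume that $b_-\le b\le b_+$ and
$b_-+r\le x_i\le b_+-r$. Suppose that
\begin{equation}\label{eqn:moments}
\int((x-l)^2-z^2)\,d\pi=(b-l)^2\qquad\text{for all }l\in\R,
\end{equation}
and that
\begin{align*}
\Theta_+(l)&=\int h(x-l,z)\,d\pi\le0\qquad\text{for }l\ge b,\\
\Theta_-(l)&=\int h(l-x,z)\,d\pi\le0\qquad\text{for }l\le b.
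\end{align*}
Then there is a Brownian transform started at $(b,0)$ with
$(M_\infty,|N_\infty|)\sim\pi$.
\end{lemma}

\begin{proof}
We use induction on the number of atoms of $\pi$, counting twice those with
$z=r$. If $n=0$ then $\pi=\delta_{(b,0)}$, so let $n\ge1$.

The function $\Theta_+$ is convex between consecutive values of $x+z$ on the
support of $\pi$, and vanishes from the largest value onwards. Also
$\Theta_+(b)\le0$ by \eqref{eqn:moments}. So the condition on $\Theta_+$ need
only be imposed at the \emph{critical levels} $l=x_i+r$ which exceed $b$ and
are less than the largest value of $x+z$. The same applies to $\Theta_-$. As
before, the hypotheses define a polytope, and we may assume that $\pi$ is an
extreme point.

Suppose that equality holds at a critical level, say $\Theta_+(l)=0$ with
$l=x_i+r$. This is a maximum of $\Theta_+$, so
\[
\int_{\{x+z>l\}}(x-l)\,d\pi\ \ge\ 0\ \ge\ \int_{\{x+z\ge l\}}(x-l)\,d\pi .
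\]
Add part of the atom $(x_i,r)$ to $\pi|_{\{x+z>l\}}$ to get a measure
$p\pi''$, where $\pi''$ is a probability measure under which $x$ has mean
$l$. Since $\Theta_+(l)=0$, $\pi''$ satisfies \eqref{eqn:moments} with
starting point $l$. Hence $\pi'=\pi-p\pi''+p\delta_{(l,0)}$ satisfies it with
starting point $b$. We check the other hypotheses.

For $\pi''$ the condition on $\Theta_+$ is inherited from $\pi$. The
condition on $\Theta_-$ holds term by term, because $x\ge l-r$ on the support
of $\pi''$. For $\pi'$ the function $\Theta_+$ is the same as for $\pi$ on
$[b,l]$, and vanishes afterwards. The function $\Theta_-(k)$ is the same as
for $\pi$ when $k\le x_i-r$. When $x_i-r\le k\le b$, it equals
$(b-k)^2-p(l-k)^2$ by \eqref{eqn:moments}. This has the sign of
$(b-k)-\sqrt p\,(l-k)$, which is non-increasing in $k$ and non-positive at
$k=x_i-r$.

Both measures have a smaller count than $\pi$. Indeed $i<n$, as otherwise
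only the right atom would contribute to $\Theta_+(l)$, making it positive. So
$\pi'$ loses an atom with $z=r$ and gains at most one with $z=0$. Also $\pi$
has mass in $\{x+z<l\}$, as otherwise $\Theta_+(l)=(b-l)^2>0$, and $\pi''$
has none. Induction and concatenation finish this case.

If equality holds at no critical level, then as in Lemma~\ref{lem:jump} it is
enough to reach some law carried by the support of $\pi$. We need three
facts, together with their mirror images.
\begin{enumerate}
\item[(a)] $x_{i+1}-x_i\le2r$. Otherwise take $l\in(x_i+r,x_{i+1}-r)$. Then
$\Theta_+(l)>0$ if $l\ge b$, and $\Theta_-(l)>0$ if $l\le b$.
\item[(b)] If the right atom is present then $b_+=x_n+r$. Otherwise
$\Theta_+>0$ just to the left of $b_+$.
\item[(c)] If the right atom is absent then $b\le x_n-r$. Otherwise
$\Theta_-(x_n-r)=(b-x_n+r)^2>0$.
\end{enumerate}
Let $e_+=x_n+r$ if the right atom is present, and $e_+=x_n-r$ if not. Let
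$e_-=x_1-r$ if the left atom is present, and $e_-=x_1+r$ if not. Then
$e_-\le b\le e_+$. In the coordinates \eqref{eqn:uv} with $y=0$, the set
\[
\mathcal Z=\Big\{(u,v)\in\bigcup_i[x_i-r,x_i+r]^2:\ \max(u,v)\ge e_-,\
\min(u,v)\le e_+\Big\}
\]
contains the starting point $(b,b)$. The targets are the points
$(x_i\pm r,x_i\mp r)$, and the points $(b_\pm,b_\pm)$ when present. We claim
that any other point of $\mathcal Z$ is the midpoint of a horizontal or
vertical segment in $\mathcal Z$.

If $u=v$, then $x_1-r<u<x_n+r$ by (b), and the claim follows from (a).
Otherwise, by symmetry, we may suppose that $u>v$ and that the point lies in
the $i$th square with $u<x_i+r$. We can then move $u$ in both directions,
unless $u=e_-$. In that case $u=x_1+r$ and $x_1-r<v<u\le e_+$, so we can move
$v$ in both directions.

The set $\mathcal Z$ is a union of closed cells, edges and vertices of the
grid generated by $b$ and the numbers $x_i\pm r$. So any vertex in
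$\mathcal Z$ which is not a target can be split between two neighbouring
vertices in $\mathcal Z$. Repeating this gives a martingale on a finite set,
which must be absorbed at a target.
\end{proof}

\section{The verification}\label{sec:verification}

All martingales are now c\`adl\`ag and bounded in $L^2$. We say that $Y$ is
\emph{subordinate} to $Z$ if $[Z]-[Y]$ is non-decreasing. This is
differential subordination as in \citet{Wang:95}, with no condition on the
initial values. It holds when $Y=\int H\,dZ$ with $|H|\le1$.

\begin{theorem}\label{thm:bounds}
Let $M$ be a martingale with $M_0=0$ and $M_\infty\sim\mu$.
\begin{enumerate}
\item[(i)] If $N_0=0$ and $N$ is subordinate to $M$, then for all $y\in\R$
\[
\E(N_\infty-y)_+^2\le\int(x-y)_+^2\,\nu_1(dx).
\]
\item[(ii)] Under the same conditions, for all $y\ge0$,
\[
\E(|N_\infty|-y)_+^2\le\int(x-y)_+^2\,\nu_2(dx).
\]
\item[(iii)] If $N_0=0$, $N$ takes values in $\R^d$, and $M$ is subordinate
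to $N$, then for all $r\ge0$
\[
\E(|N_\infty|^2-r^2)^+\ge\int(x^2-r^2)^+\,\nu_3(dx).
\]
\end{enumerate}
\end{theorem}

All three parts follow from one lemma. The function $h$ and its
supermartingale property are familiar from Burkholder's method
\citep{Osekowski:12}. We include the short proof.

\begin{lemma}\label{lem:master}
Let the real martingale $Y$ be subordinate to the $\R^d$-valued martingale
$Z$. Let $R=Y-l$ with $l\in\R$, or $R=|Y|-l$ with $l\ge0$, and suppose that
$R_0\le0$. Then for every $a\ge0$
\[
\E\,h(R_\infty,a)\le\E(|Z_\infty|^2-a^2)^+ .
\]
\end{lemma}

\begin{proof}
The process $R^2-|Z|^2$ is a uniformly integrable supermartingale. Let
$\tau=\inf\{t\ge0:R_t+|Z_t|>0\}$. If $0<\tau<\infty$ then, since
$|\Delta R|\le|\Delta Z|$,
\[
R_\tau\le R_{\tau-}+|Z_{\tau-}|+|Z_\tau|\le|Z_\tau| .
\]
We also have $R_\tau\le|Z_\tau|$ if $\tau=0$. As $R_\tau+|Z_\tau|\ge0$, we
get $R_\tau^2\le|Z_\tau|^2$ on $\{\tau<\infty\}$. On $\{\tau=\infty\}$ we
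have $h(R_\infty,|Z_\infty|)=0$. Therefore
\[
\E\,h(R_\infty,|Z_\infty|)\le\E[R_\infty^2-|Z_\infty|^2;\tau<\infty]\le0 .
\]
Finally, $h(w,z)$ is non-increasing in $z$ and $h(w,z)+z^2$ is non-decreasing
in $z$. Hence $h(w,a)\le h(w,z)+(z^2-a^2)^+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We treat (i) and (ii) together. Let $A=N$ if $i=1$, and $A=|N|$ if $i=2$. Put
\[
Q(y)=\E(A_\infty-y)_+^2,\qquad C(y)=\E(A_\infty-y)^+,
\]
so that $Q'=-2C$. Let $Q_i$ and $C_i$ be the same functions for $\nu_i$.

Take $y\ge-\gamma_i$, $a\ge\gamma_i$ and $I=[x-a,x+a]$. Apply
Lemma~\ref{lem:master} with $R=A-(y+a)$ and $Z=M-x$. This gives
\begin{equation}\label{eqn:ode}
Q(y)-2aC(y)\le j(I).
\end{equation}
Minimising over $I$ and $a$, we find that $Q\le\Psi_i(C)$ on
$[-\gamma_i,\infty)$. By Proposition~\ref{prop:laws}, $Q_i=\Psi_i(C_i)$
there, and
\[
Q(-\gamma_i)\le\sigma^2+\gamma_i^2=Q_i(-\gamma_i).
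\]
Since $\Psi_i$ is non-decreasing, wherever $Q>Q_i$ we have $C>C_i$, and so
$Q-Q_i$ is decreasing. Hence $Q-Q_i$ never becomes positive. When $i=1$ and
$y<-c_1$, we simply have $Q(y)\le\sigma^2+y^2=Q_1(y)$.

For (iii), let $(s,t)$ attain the maximum $m$ in \eqref{eqn:nu3}. If $s+t=1$
then $m\le\sigma^2-r^2\le\E|N_\infty|^2-r^2$. If $s=t=0$ then $m=0$. Suppose
that $s,t>0$ and $s+t<1$. By Lemma~\ref{lem:foc},
\[
b_-(s)+r=q(s)\le q(1-t)=b_+(t)-r .
\]
The process $R=\max\{M-b_+(t),\,b_-(s)-M\}$ has the form $|M-x|-l$ with
$l\ge0$, and $R_0\le0$. The display shows that
\[
\E\,h(R_\infty,r)=\int_0^s\big((q-b_-(s))^2-r^2\big)
+\int_{1-t}^1\big((q-b_+(t))^2-r^2\big)=m .
\]
Now apply Lemma~\ref{lem:master} with $Z=N$ and $a=r$. If $s=0<t<1$ use
$R=M-b_+(t)$ instead, and if $t=0<s<1$ use $R=b_-(s)-M$.
\end{proof}

In each part of Theorem~\ref{thm:bounds}, a single pair attains the bound for
all $y$, or all $r$, at once.

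\begin{theorem}\label{thm:sharp}
There are continuous real martingales $M$ and $N$, started at zero, with
$[M]=[N]$, $M_\infty\sim\mu$ and $N_\infty\sim\nu_1$. There are also Brownian
transforms $(M^n,N^n)$ with $M^n_\infty\sim\mu$ such that the law of
$N^n_\infty$ converges weakly to $\nu_1$. The same statements hold for
$\nu_2$ and for $\nu_3$, with $|N_\infty|$ and $|N^n_\infty|$ in place of
$N_\infty$ and $N^n_\infty$.
\end{theorem}

We first give the three embeddings for laws of finite support.

\begin{prop}\label{prop:one}
Let $\mu$ have finite support and an atom at $0$. There is a Brownian
transform with $M_\infty\sim\mu$ and $N_\infty\sim\nu_1$, for which
$N_\infty=-c_1$ on $\{M_\infty=0\}$.
\end{prop}

\begin{proof}
We drop the subscript $1$. Let $F_s(I)=j(I)+s|I|$. Then $\Psi(s)$ is the
minimum of $F_s$ over the \emph{admissible} intervals, those with $0\in I$
and $|I|\ge2c$.

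\emph{The minimising intervals.} For $I=[\beta,\alpha]$ we have
\begin{equation}\label{eqn:Fc}
F_c(I)-\Psi(c)=\E[(\alpha-\xi)^+(\xi-\beta)^+]-(\alpha-c)(-c-\beta).
\end{equation}
For a minimiser of $F_c$, the factors $\alpha-c$ and $-c-\beta$ therefore
have non-negative sum and product, so both are non-negative. The atom at $0$
then makes the expectation positive. So $\alpha>c$ and $\beta<-c$.

We show that the minimisers are nested, by the lattice argument of
\citet{Topkis:78}. For intervals containing $0$,
\[
j(I\cap I')+j(I\cup I')\le j(I)+j(I').
\]
Indeed, for $x\ge0$ the integrand is $(x-\alpha)^+(x-\beta)$, the product of
a non-increasing function of $\alpha$ and an increasing function of $-\beta$,
and the case $x<0$ is symmetric. Thus, if $I$ minimises $F_s$ and $I'$
minimises $F_{s'}$, with $s'<s\le c$,
\[
F_s(I\cap I')+F_{s'}(I\cup I')\le\Psi(s)+\Psi(s')-(s-s')(|I|-|I\cap I'|).
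\]
It follows that $I\subseteq I'$, provided that $F_s(I\cap I')\ge\Psi(s)$.
When $s=c$ this proviso holds: at least one of the two factors in
\eqref{eqn:Fc} is non-negative for $I\cap I'$, so either $I\cap I'$ is
admissible or their product is non-positive. Hence all minimisers for
$s\le c$ contain $[-c,c]$ in their interior, and the proviso holds for every
$s\le c$.

In each endpoint $F_s$ is affine between atoms of $\mu$, so it has a
minimiser whose endpoints are atoms. Consequently there are numbers
$c=s_0>s_1>\dots>s_{m+1}=0$ and intervals $I_0\subsetneq\dots\subsetneq I_m$,
say $I_k=[\beta_k,\alpha_k]$, such that $I_k$ minimises $F_s$ for all
positive $s\in[s_{k+1},s_k]$.

\emph{The mass not yet embedded.} For such $s$ and $k$, define
$\mu_{s,k}=\mu|_{\R\setminus I_k}+p\,\delta_{\alpha_k}+p'\delta_{\beta_k}$ by
the conditions
\begin{equation}\label{eqn:balance}
\int(x-\beta_k)\,\mu_{s,k}(dx)=\int(\alpha_k-x)\,\mu_{s,k}(dx)=s .
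\end{equation}
At $I_k$, the right and left derivatives of $F_s$ in $\alpha$ are $p|I_k|$
and $(p-\mu(\{\alpha_k\}))|I_k|$. So $0\le p\le\mu(\{\alpha_k\})$, and
similarly for $p'$. Thus $0\le\mu_{s,k}\le\mu$. The mass of $\mu_{s,k}$ is
$t_{s,k}=2s/|I_k|$, and its barycentre is the midpoint of $I_k$. Moreover,
for all real $\alpha$ and $\beta$,
\begin{equation}\label{eqn:identity}
\int(x-\alpha)(x-\beta)\,\mu_{s,k}(dx)
=\Psi(s)-s(\alpha-\beta)+t_{s,k}(\alpha_k-\alpha)(\beta_k-\beta).
\end{equation}
To see this, note that both sides equal $j(I_k)$ at $(\alpha_k,\beta_k)$, and
expand about that point using \eqref{eqn:balance}. We also set
$I_{-1}=[-c,c]$, $\mu_{c,-1}=\mu$ and $t_{c,-1}=1$. Since
$\Psi(c)=\sigma^2+c^2$, \eqref{eqn:balance} and \eqref{eqn:identity} remain
true in this case.

Say that the construction is in \emph{state} $(s,k)$ if the stopped paths
have embedded $\mu-\mu_{s,k}$, and the remaining mass $t_{s,k}$ is at
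\[
(M,N)=\Big(\frac{\alpha_k+\beta_k}2,\ y(s)+\frac{|I_k|}2\Big).
\]
At time zero it is in state $(c,-1)$. We alternate between two steps.

\emph{From $(s_k,k-1)$ to $(s_k,k)$.} Write $s=s_k$ and
$\lambda=\mu_{s,k-1}-\mu_{s,k}$. This measure is carried by $I_k$, and is
clearly non-negative except at a common endpoint of $I_{k-1}$ and $I_k$. If
there is a common endpoint, \eqref{eqn:balance} shows that $\lambda$ is
carried by it, with mass $t_{s,k-1}-t_{s,k}>0$. So $\lambda\ge0$.

Use the coordinates \eqref{eqn:uv} with $y=y(s)$. The remaining mass is then
at $(\alpha_{k-1},\beta_{k-1})$. Let
\[
\pi=(\lambda+t_{s,k}\,\delta_{(\alpha_k,\beta_k)})/t_{s,k-1}.
\]
Subtracting the identities \eqref{eqn:identity} for $k-1$ and $k$ shows that
$\pi$ has mass one and the three means required in Lemma~\ref{lem:jump}. If
$I_{k-1}\subseteq I=[\beta,\alpha]\subseteq I_k$, then \eqref{eqn:D1} and
\eqref{eqn:identity} give
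\begin{align*}
t_{s,k-1}D(\alpha,\beta)
&=j(I)-\int(x-\alpha)(x-\beta)\,\mu_{s,k}(dx)
-t_{s,k}(\alpha_k-\alpha)(\beta-\beta_k)\\
&=F_s(I)-\Psi(s)\ \ge\ 0 .
\end{align*}
So Lemma~\ref{lem:jump} takes us to state $(s_k,k)$. The paths stopped in
this step have $N=y(s_k)$.

\emph{From $(s_k,k)$ to $(s_{k+1},k)$.} Let $I_k=[g-a,g+a]$, and take
$H=-\sgn(M-g)$. Then $N=y(s_k)+a+L-|M-g|$, where $L$ is the local time of $M$
at $g$ since the start of the step. Stop a path when $|M-g|=a$. This happens
at rate $1/a$ in local time, and at either end of $I_k$ with equal
probability. When $L$ reaches $a\log(s_k/s)=y(s)-y(s_k)$, the surviving mass
is therefore $s/a$, and mass $(s_k-s)/|I_k|$ has stopped at each end. This is
state $(s,k)$, and a path stopped at this value of $L$ has $N=y(s)$. Continue
until $s=s_{k+1}$.

In the last step $s\downarrow0$, and all paths stop. So $M_\infty\sim\mu$,
and $\E T<\infty$ because $M$ is bounded. We have $N_\infty\ge-c$, and
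$\Pr(N_\infty>y(s))=s/a(s)$ unless $s$ is one of the $s_k$. Thus
$N_\infty\sim\nu_1$. The atom at $0$ is embedded in the very first step,
where paths stop with $N=-c$.
\end{proof}

\begin{prop}\label{prop:two}
Let $\mu$ have finite support. There are Brownian transforms with
$M_\infty\sim\mu$ for which the law of $|N_\infty|$ is arbitrarily close to
$\nu_2$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:one} to $\mu^\eps=(1-\eps)\delta_0+\eps\mu$,
where $0<\eps<1$, and mark the associated objects with a superscript $\eps$.
The intervals in the definition of $J$ contain $0$, so $J^\eps=\eps J$ and
$K^\eps=\eps K$. Since
\[
\frac{\eps K(a)}{2a}\le a-\sqrt{a^2-\eps K(a)}\le\frac{\eps K(a)}a,
\]
we have $\eps c_2\le c_1^\eps\le2\eps c_2$. Proposition~\ref{prop:laws}(ii)
now gives $\Psi_1^\eps(\eps s)=\eps\Psi_2(s)$ for $s\le c_2$. Writing
$\eta=y_1^\eps(\eps c_2)$, we deduce that $y_1^\eps(\eps s)=\eta+y_2(s)$. So
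$(N^\eps_\infty-\eta)^+$ has law $(1-\eps)\delta_0+\eps\nu_2$. Its second
moment is $\eps\sigma^2=\E(N^\eps_\infty)^2$, which forces $\eta\le0$. Both
$\eta$ and $N^\eps_\infty$ are at least $-c_1^\eps$, so
\[
|N^\eps_\infty-(N^\eps_\infty-\eta)^+|\le c_1^\eps .
\]

Choose a sub-event of $\{M^\eps_\infty=0\}$ with probability $1-\eps$, and
call it failure. On failure $N^\eps_\infty=-c_1^\eps$. Given success,
$M^\eps_\infty\sim\mu$ and $(N^\eps_\infty-\eta)^+\sim\nu_2$. Run independent
copies one after another until the first success, multiplying the integrand
of each by an independent fair sign. The result is a Brownian transform with
$M_\infty\sim\mu$. The failures contribute to $N_\infty$ a term whose $L^2$
norm is at most $c_1^\eps/\sqrt\eps\le2c_2\sqrt\eps$. Let $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:three}
Let $\mu$ have finite support. There is a Brownian transform with
$M_\infty\sim\mu$ and $|N_\infty|\sim\nu_3$.
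\end{prop}

\begin{proof}
Define $r_0\ge0$ by
\[
r_0^2=\inf_{s+t<1}\frac{\sigma^2-V_-(s)-V_+(t)}{1-s-t}.
\]
If the infimum is attained, let $(s_0,t_0)$ attain it. If not, a minimising
sequence accumulates at $(0,1)$ or $(1,0)$, the only zeros of the numerator.
By symmetry we assume the former, and put $(s_0,t_0)=(0,1)$. Since $V_-$
vanishes near $0$, in this case $r_0^2\ge V_+'(1-)=q(0+)^2$. In both cases
$r_0>0$, and $(s_0,t_0)$ maximises $V_-(s)+V_+(t)-r_0^2(s+t)$ over $s+t\le1$.
Using Lemma~\ref{lem:foc} in the first case, we also have in both cases
\begin{equation}\label{eqn:end}
V_+'(t_0-)\le r_0^2\qquad\text{if }t_0>0 .
\end{equation}

We shall use the following observation twice. Let $t_1<t_2$, and suppose that
$V_+(t)-r^2t$ attains its maximum over $[t_1,t_2]$ at $t_1$. Let $\rho$
consist of mass $t_1$ at $(b_+(t_1),0)$, together with the image of Lebesgue
measure on $(t_1,t_2)$ under $t\mapsto(q(1-t),r)$. (We set $b_+(0)=q(1-)$.)
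Then
\begin{equation}\label{eqn:obs}
\int h(x-l,z)\,d\rho\le0\qquad\text{for }l\ge b_+(t_2).
\end{equation}
For $l\ge b_+(t_1)$ this holds term by term. Otherwise $l=b_+(t^*)$ for some
$t^*\in(t_1,t_2]$. Put
\begin{align*}
\phi(t)&=t_1(b_+(t_1)-l)^2+\int_{t_1}^t\big((q(1-u)-l)^2-r^2\big)\,du\\
&=t(b_+(t)-l)^2+V_+(t)-V_+(t_1)-r^2(t-t_1).
\end{align*}
Then $\phi(t^*)\le0$. The integral in \eqref{eqn:obs} equals $\phi(\hat t)$,
where $\hat t\in[t_1,t_2]$ separates $\{q(1-t)>l-r\}$ from its complement. If
$\hat t\le t^*$, then $\phi$ is non-decreasing on $[\hat t,t^*]$. If
$\hat t>t^*$, then $l-r<q(1-t)\le l$ on $(t^*,\hat t)$, so $\phi$ decreases
there. Either way $\phi(\hat t)\le\phi(t^*)$, which proves \eqref{eqn:obs}.

\emph{The centre.} This step is needed only if $s_0+t_0<1$. Take $r=r_0$,
$t_1=t_0$ and $t_2=1-s_0$, and let $\pi=\rho+s_0\delta_{(b_-(s_0),0)}$. We
check the hypotheses of Lemma~\ref{lem:strip} with $b=0$. The atoms are
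correctly placed by Lemma~\ref{lem:foc}, and \eqref{eqn:moments} follows from
the definition of $r_0$. For $l\ge b_+(1-s_0)$ we have $\Theta_+(l)\le0$ by
\eqref{eqn:obs}. If $0\le l<b_+(1-s_0)$, then $l<s_0(l-b_-(s_0))$ because
$\mu$ is centred, and so by \eqref{eqn:moments}
\[
\Theta_+(l)\le l^2-s_0(l-b_-(s_0))^2\le0 .
\]
The argument for $\Theta_-$ is symmetric. We can therefore embed the middle
part of $\mu$ with $|N|=r_0$, leaving mass $s_0$ at $(b_-(s_0),0)$ and mass
$t_0$ at $(b_+(t_0),0)$.

\emph{The tails.} We describe the upper tail, for $t_0>0$; the lower one is
treated in the same way. Let $\hat V_+$ be the least concave majorant of
$V_+$ on $[0,t_0]$. The maximality of $(s_0,t_0)$ gives $\hat V_+'\ge r_0^2$.
Now $V_+$ is concave on each interval where $q(1-t)$ is constant. So
$[0,t_0]$ divides into finitely many intervals $[t_1,t_2]$, with
$\hat V_+=V_+$ at their ends, of the two kinds below. We take them from right
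to left. Each time we start with mass $t_2$ at $(b_+(t_2),0)$, and end with
mass $t_1$ at $(b_+(t_1),0)$. The paths stopped on the way will have
$(M,N^2)$ distributed as $(q(1-t),\hat V_+'(t))$ under Lebesgue measure on
$(t_1,t_2)$.

On an interval of the first kind, $\hat V_+=V_+$ and $q(1-t)$ is a constant
$x$. Here we use the Az\'ema-Yor rule. Let $N$ be a Brownian motion with
local time $L$ at zero, and let $M=b_+(t_2)+L-|N|$, so that
$dN=-\sgn(N)\,dM$. Run until $M$ hits $x$ or $b_+(t_1)$. Since $t(b_+(t)-x)$
is constant, the maximum of $M$ reaches $b_+(t)$ with probability $t/t_2$. A
path stopped at $x$ with this maximum has $N^2=(b_+(t)-x)^2=V_+'(t)$, as
required.

On an interval of the second kind, $\hat V_+$ is affine, with slope $r^2$
say. We apply Lemma~\ref{lem:strip} to $\pi=\rho/t_2$, with $b=b_+(t_2)$. If
$t_1>0$, the atoms are correctly placed by Lemma~\ref{lem:foc} at $t_1$.
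Equation \eqref{eqn:moments} holds because $V_+(t_2)-V_+(t_1)=r^2(t_2-t_1)$,
and the condition on $\Theta_+$ is \eqref{eqn:obs}. We have
$V_+'(t_2-)\le r^2$, by Lemma~\ref{lem:foc} if $t_2<t_0$ and by
\eqref{eqn:end} if $t_2=t_0$. This says that $x\ge b-r$ on the support of
$\pi$, so the condition on $\Theta_-$ holds term by term.

The resulting transform embeds $\mu$. If $r<r_0$ then
$\E(N_\infty^2-r^2)^+=\sigma^2-r^2$. If $r\ge r_0$ then
\[
\E(N_\infty^2-r^2)^+=\max_{s\le s_0}\{V_-(s)-r^2s\}
+\max_{t\le t_0}\{V_+(t)-r^2t\}.
\]
Neither quantity exceeds the right side of \eqref{eqn:nu3}.
Theorem~\ref{thm:bounds}(iii) gives the reverse inequality, so
$|N_\infty|\sim\nu_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take finite $\sigma$-fields $\mathcal G_n$ increasing to $\sigma(\xi)$, and
events $E_n$ of probability $1-1/n$ independent of $\xi$. Let
$\xi_n=\E[\xi\,|\,\mathcal G_n]\boldsymbol1_{E_n}$. Then $\xi_n\to\xi$ in
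$L^2$ and $\E[\xi\,|\,\xi_n]=\xi_n$. The law $\mu_n$ of $\xi_n$ has finite
support and an atom at $0$.

The three extremal laws for $\mu_n$ converge weakly to those for $\mu$.
Indeed, the functions $J$ converge locally uniformly. By \eqref{eqn:Kbound}
the numbers $c_i$ converge, and hence so do the functions $\Psi_i$. By
concavity the functions $a_i$ converge almost everywhere and are locally
uniformly bounded. So the functions $y_i$ converge, and with them the call
functions \eqref{eqn:nu}. For $\nu_3$, the quantile functions converge in
$L^2$, so $V_\pm$ converge uniformly, and we use \eqref{eqn:nu3}.

Apply Proposition~\ref{prop:one}, \ref{prop:two} or \ref{prop:three} to
$\mu_n$, in the second case with an error tending to zero. Then continue with
$H=1$, embedding the conditional law of $\xi$ given $\xi_n$ by a stopping
time of finite mean. This gives Brownian transforms $(M^n,N^n)$, with
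stopping times $T_n$, such that $M^n_\infty\sim\mu$. The continuation changes
$N^n_\infty$ by $\|\xi-\xi_n\|_2$ in $L^2$, so the laws converge as claimed.

Finally, $[M^n]_t=[N^n]_t=t\wedge T_n$ and $\E T_n=\sigma^2$. So the laws of
$(M^n,N^n,T_n)$ are tight in $C([0,\infty),\R^2)\times[0,\infty)$. Let
$(M,N,T)$ be a limit point. Fourth moments are bounded on compact time
intervals. Hence $M$, $N$, $M_t^2-t\wedge T$ and $N_t^2-t\wedge T$ are
martingales in the filtration generated by $(M_t,N_t,t\wedge T)$. Thus
$[M]_t=[N]_t=t\wedge T$, and $\E T\le\sigma^2$. The map
$(\omega,t)\mapsto\omega(t)$ is continuous, so $(M_\infty,N_\infty)$ is a
limit in law of $(M^n_\infty,N^n_\infty)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{cor}\label{cor:moments}
The identities \eqref{eqn:main1}, \eqref{eqn:main2} and \eqref{eqn:main3}
hold, and the suprema are unchanged if only Brownian transforms are allowed.
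If $M_0=N_0=0$, $[M]=[N]$ and $M_\infty\sim\mu$, then we also have the
attained lower bounds
\[
\E|N_\infty|^p\ge\int x^p\,\nu_2(dx)\quad(1<p\le2),\qquad
\E|N_\infty|^p\ge\int x^p\,\nu_3(dx)\quad(p\ge2).
\]
\end{cor}

\begin{proof}
In \eqref{eqn:main1}, $\Phi''$ is non-negative and non-decreasing. After
tangents at $0$ are subtracted, $\Phi$ is a positive mixture of $x^2$ and the
functions $(x-y)_+^2$. Both $N_\infty$ and $\nu_1$ are centred, so
Theorem~\ref{thm:bounds}(i) gives the upper bound. For $p\ge2$, $x^p$ is a
mixture on $[0,\infty)$ of the functions $(x-y)_+^2$ with $y\ge0$, and we use
part (ii). For $p<2$ it is a mixture of the functions $x^2-(x^2-r^2)^+$. We
then apply part (iii) to $(N,\int\sqrt{1-H^2}\,dM)$, which has the same
bracket as $M$. Sharpness follows from Theorem~\ref{thm:sharp} and Fatou's
lemma.

For the lower bounds we have $\E N_\infty^2=\sigma^2$. Write $x^p$ as a
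mixture of the functions $x^2-(x-y)_+^2$ if $1<p<2$, and of the functions
$(x^2-r^2)^+$ if $p\ge2$.
\end{proof}

Read in the other direction, the result for $\nu_3$ describes all the laws
which can occur under subordination.

\begin{cor}\label{cor:criterion}
Let $w$ be a non-negative, non-increasing, integrable function on $(0,1)$.
The following are equivalent.
\begin{enumerate}
\item[(i)] There are martingales $M$ and $Z$, started at zero, such that
$M_\infty\sim\mu$, $M$ is subordinate to $Z$, and
$\E\psi(|Z_\infty|^2)\le\int_0^1\psi(w)$ for every increasing convex $\psi$.
\item[(ii)] $V_-(s)+V_+(t)\le\int_0^{s+t}w$ whenever $s+t\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems~\ref{thm:bounds}(iii) and \ref{thm:sharp}, (i) holds if and only
if $\Gamma'(U)$ is dominated by $w(U)$ in the increasing convex order. This
means that $\Gamma(p)\le\int_0^pw$ for all $p$. The right side is concave in
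$p$, so this is (ii).
\end{proof}

\begin{remark}
Taking $w\equiv r^2$, we see that $\mu$ occurs under subordination to a
martingale bounded by $r$ if and only if every tail of $\mu$ has conditional
variance at most $r^2$. This is a form of the link with BMO found by
\citet{SVZ:23}. That tails suffice to control the mean oscillation of a
monotone function goes back to \citet{Klemes:85}. For example, if $\mu$ is
standard normal then $\nu_3=\delta_1$. So one stopping time can embed the
normal law in one Brownian motion and the uniform law on $\{-1,1\}$ in
another.
\end{remark}

\begin{remark}
The holder of a passport option trades an asset, with a position between $-1$
and $1$, and receives the positive part of the gains. Suppose that call
prices identify the law $\mu$ of the change in the forward price up to
maturity. Since $\E N_\infty^+=\frac12\E|N_\infty|$, \eqref{eqn:main3} shows
that the supremum of the price over all calibrated martingale models is
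\[
\frac12\int_0^1\sqrt{\Gamma'(p)}\,dp .
\]
In diffusion models \citet{HendersonHobson:00} reduce this option to a
lookback option. The Az\'ema-Yor embedding, with $|N|$ the distance of $M$
from its maximum, gives $N_\infty^2\sim V_+'(U)$. By \eqref{eqn:nu3} it is
extremal when $V_+$ is concave, but in general it is not. We do not determine
the supremum of $\E(N_\infty-k)^+$ for $k\ne0$.
\end{remark}

\begin{remark}
The bounds depend on the signs in $\mu$, and not only on the law of $|\xi|$.
Let $\xi=\boldsymbol1_E-\theta$, where $\Pr(E)=\theta<\frac12$. Then
$\Psi_2(s)=\min(s,\sigma^2)$, so $\nu_2((y,\infty))=2\theta(1-\theta)e^{-2y}$
and
\[
\sup\E|N_\infty|^p=2^{1-p}\,p!\;\theta(1-\theta),\qquad p=2,3,\dots .
\]
If $\xi$ is multiplied by an independent fair sign, then $a_2(s)=1-\theta$
for small $s$. The tail of $\nu_2$ then decays only like $e^{-y/(1-\theta)}$.
\end{remark}

Our last result identifies the extremal embedding when the intervals do not
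jump. Equation \eqref{eqn:X} has a solution whenever $G(0)=0$ and $|G'|\le1$,
by \citet{Barlowetal:00} and \citet[Theorem~7]{CoxHobson:05}. A weak solution
is enough here.

\begin{theorem}\label{thm:skew}
Let $G$ and $a$ be absolutely continuous on $[0,\infty)$, with $G(0)=0$,
$a(0)>0$, $|G'|\le a'\le1$ and $l-a(l)\to\infty$. Let $X$ solve
\eqref{eqn:X}, and let
\[
T=\inf\{t\ge0:|X_t|\ge a(L_t)\}.
\]
Suppose that $\E T<\infty$, and let $\mu$ be the law of $B_T$. Then the
transform $N=L-|X|=-\int\sgn(X)\,dB$ satisfies $N_T\sim\nu_1$.
\end{theorem}

\begin{proof}
The two expressions for $N$ agree by Tanaka's formula. Fix $l\ge0$, and let
$y=l-a(l)$, $I=[G(l)-a(l),G(l)+a(l)]$ and $\tau=\inf\{t:L_t>l\}$. The
conditions on $G$ and $a$ make both $y$ and $I$ non-decreasing in $l$. So on
$\{T<\tau\}$ we have $N_T\le y$ and $B_T\in I$. On $\{T>\tau\}$ we have
$N_T\ge y$, and $B_T$ is outside the interior of $I$. Let $Q$ and $C$ be
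defined from $N_T$ as in the proof of Theorem~\ref{thm:bounds}. Since
$(B_\tau,N_\tau)=(G(l),l)$ and $[B]=[N]$,
\begin{align*}
Q(y)-2a(l)C(y)&=\E[(N_T-l)^2-a(l)^2;\,T>\tau]\\
&=\E[(B_T-G(l))^2-a(l)^2;\,T>\tau]=j(I).
\end{align*}

The proof of \eqref{eqn:ode} needs only $y+a\ge0$. Applied to the pair of
Theorem~\ref{thm:sharp}, it gives $Q_1(y)-2a(l)C_1(y)\le j(I)$. As $l$
varies, $y$ covers $[-a(0),\infty)$, and on this range $Q_1-Q$ is therefore
decreasing wherever it is positive. For $y\le-a(0)$ we have
$Q(y)=\sigma^2+y^2\ge Q_1(y)$. Hence $Q_1\le Q$ everywhere.
Theorem~\ref{thm:bounds}(i) gives the reverse inequality.
\end{proof}

\begin{remark}
Take $G(l)=\kappa l$ and $a(l)=1+\theta l$, with $0<\theta<\frac12$ and
$|\kappa|\le\theta$. Then $X$ is an ordinary skew Brownian motion,
$\Pr(L_T>l)=(1+\theta l)^{-1/\theta}$, and
\[
B_T=\kappa L_T\pm(1+\theta L_T),\qquad N_T=(1-\theta)L_T-1 .
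\]
When $\kappa=0$ this is a Vallois embedding. For $p>2$, letting
$\theta\uparrow1/p$ then gives $\|N_T\|_p/\|B_T\|_p\to p-1$, which is
Burkholder's constant.
\end{remark}

\end{document}
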